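# Gluon Polarization from $J/\psi$ Photoproduction Asymmetries without Color Octet Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The double spin asymmetry in inelastic $J/\psi$ photoproduction depends strongly on the color octet matrix elements of NRQCD, and this has been regarded as an obstacle to measuring the gluon polarization. We show that at leading order the dependence can be removed exactly. We derive the $J/\psi$ density matrix for polarized beams in closed form for all direct photon subprocesses. We then prove that, for all $z$ and all $p_T\ge m_c$, the spin-averaged decay angular distribution fixes the analyzing power of the reaction. This gives $\Delta G/G$ in terms of measured moments, for arbitrary matrix elements. A second relation is also free of the polarized quark densities. In electroproduction, $\Delta G/G$ is a ratio of two moments times a kinematical factor.

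## 1 Introduction

Inelastic $J/\psi$ photoproduction proceeds mainly through photon-gluon fusion, so its double spin asymmetry $A_{LL}$ is sensitive to the polarized gluon density $\Delta G(x)$. In the NRQCD factorization approach [1], several intermediate $c\bar c$ states contribute, each weighted by a long distance matrix element. Japaridze, Nowak and Tkabladze [2] found that these states have very different asymmetries. They concluded that the octet parameters prevent a precise measurement of $\Delta G$, unless the parameters are small and the data are restricted to $z<0.7$.

Later work gave the polarized cross sections analytically [3,4,5], and next-to-leading order (NLO) asymmetries were obtained for proton-proton collisions [6]. These calculations sum over the $J/\psi$ spin, and their predictions require fitted matrix elements. Klasen et al. [4] confirmed that the resulting uncertainty is largest in fixed-target photoproduction.

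For unpolarized beams, the decay distribution in $J/\psi\to l^+l^-$ is known at leading order [7] and at NLO [8,9]. Beneke, Krämer and Vänttinen [7] proposed it as a diagnostic of the octet fraction, and we build on that idea. For $2\to1$ subprocesses, the $J/\psi$ polarization has been studied in electroproduction [10,11] and with polarized proton beams [12]. Bacchetta et al. [11] found ratios of azimuthal asymmetries in which the matrix elements cancel. Those ratios concern transverse momentum dependent gluon densities and do not involve $\Delta G$.

In this paper we use the beam helicities and the decay angles together. The subprocesses of Ref. [2] fall into four classes, and the decay distribution has four coefficients. We prove that the linear map between them is invertible everywhere in the region $p_T\ge m_c$. All four matrix elements can therefore be eliminated from $A_{LL}$, with no assumption on their sizes or signs and with no cut on $z$. We have not found such a determination of $\Delta G/G$ in the literature.

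We work in the approximation of Ref. [2]: direct photons, directly produced $J/\psi$, leading order in $\alpha_s$, and the four standard matrix elements with heavy quark spin symmetry. Section 2 derives the subprocess density matrices and treats electroproduction. Section 3 eliminates the matrix elements and bounds the statistical cost in an example. The algebra for one determinant is given in the Appendix.

## 2 Spin Density Matrices for $J/\psi$ Subprocesses

### 2.1 Photoproduction

At order $\alpha\alpha_s^2$ the four classes of subprocesses are

$$
\begin{aligned}
V:&\quad \gamma+g\to{}^3S_1^{(1,8)}+g, &\qquad S:&\quad \gamma+g(q)\to{}^1S_0^{(8)}+g(q),\\
Q:&\quad \gamma+q\to{}^3S_1^{(8)}+q, &\qquad P:&\quad \gamma+g(q)\to{}^3P_J^{(8)}+g(q).
\end{aligned}\tag{1}
$$

We set $M=2m_c=1$. Let $k_1$ be the photon momentum, $k_2$ that of the initial parton, and $-k_3$ that of the final parton. The pair has momentum $P=k_1+k_2+k_3$. With $s_{ij}=2k_i\cdot k_j$, we write

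$$s=s_{12},\quad t=s_{23},\quad u=s_{13},\qquad d_1=1-t,\quad d_2=1-u,\quad d_3=1-s,\quad D=d_1d_2d_3 .$$

The inelasticity $z$ and the transverse momentum $p_T$ fix these invariants. They also fix the momentum fraction $x=s/s_{\gamma p}$, which is the same for all subprocesses:

$$s=\frac{p_T^2+1-z}{z(1-z)},\qquad T\equiv-t=(1-z)s,\qquad Y\equiv\frac{su}{t}=\frac{p_T^2}{(1-z)^2}.\tag{2}$$

In the $J/\psi$ rest frame, the vectors $\mathbf K_i=2\mathbf k_i=d_i\mathbf n_i$ sum to zero, where $\mathbf n_i$ are the directions of flight. We take them to lie in the $xz$ plane.

Let the heavy quarks have momenta $p=P/2+q$ and $\bar p=P/2-q$. Between Pauli spinors, the relevant part of the amplitude is

$$\mathcal A=S+\boldsymbol\sigma\cdot\mathbf V-2\sigma_iC_{ij}q_j+\dots\tag{3}$$

By spin symmetry [7], the $J/\psi$ density matrix is an incoherent sum over the states. Up to the matrix elements, the terms are $|S|^2\delta_{ij}/3$ for $^1S_0$, $V_iV_j^*$ for $^3S_1$, and $(CC^\dagger)_{ij}$ for $^3P_J$. Only the real part $\rho$ affects the direction $\mathbf l$ of the decay lepton:

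$$\frac{d\sigma}{d\Omega}=\frac{3}{8\pi}\left(\mathrm{tr}\rho-\mathbf l\cdot\rho\cdot\mathbf l\right).\tag{4}$$

In all cases below $\rho_{xy}=\rho_{yz}=0$. Hence $\rho=\rho_{yy}\mathbf 1+N$, where $N$ is a symmetric matrix in the $xz$ plane. By parity, $\rho$ depends only on whether the two beam helicities are like or unlike.

**Method.** We use the chiral second order form of the Dirac equation [13,14]. The spin structure it gives for one odd helicity is known from open quark amplitudes [15].

Put $\Pi=i\partial+A$, $F_{\mu\nu}=[\Pi_\mu,\Pi_\nu]$ and $\Lambda_\pm=(1\pm\gamma_5)/2$. Each chiral projection of a Dirac solution is annihilated by $\Pi^2-m_c^2+\frac12\gamma^\mu\gamma^\nu F_{\mu\nu}$. Comparing residues at the mass shell gives

$$\mathcal A=\bar u\,\Lambda_\pm\,\mathcal T\,v/m_c$$

for either sign. Here $\mathcal T$ is built from propagators $1/(m_c^2-\ell^2)$, vertices $2\ell\cdot E+{\not k}{\not E}$ and seagulls $2E_i\cdot E_j$, where $E$ is a polarization vector. To first order in $\mathbf q$,

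$$\bar u\Lambda_\pm v/m_c=\pm1-2\boldsymbol\sigma\cdot\mathbf q,\qquad \bar u\Lambda_\pm(\boldsymbol\sigma\cdot\mathbf b)v/m_c=\pm\boldsymbol\sigma\cdot\mathbf b-2\,\mathbf b\cdot\mathbf q .\tag{5}$$

**Gluon subprocesses.** Treat all three bosons as incoming. Suppose first that $a$ and $b$ have equal helicities and $c$ has the opposite one. If $c$ is a gluon, we let $a$ be the photon. Define

$$\tau=s_{ab},\quad r=s_{ac},\quad r'=s_{bc},\quad \xi=r/d_c,\quad\bar\xi=r'/d_c=1-\xi .$$

With $\hat{\mathbf z}=\mathbf n_c$, the $(x,z)$ components of the other two momenta are

$$\mathbf K_a=(2\kappa,\ \tau\bar\xi-\xi),\qquad \mathbf K_b=(-2\kappa,\ \tau\xi-\bar\xi),\qquad \kappa^2=\tau\xi\bar\xi .$$

We put $R=d_c\kappa$, so that $R^2=stu$. Let $n=(1,\hat{\mathbf z})$, $\bar n=(1,-\hat{\mathbf z})$ and $e=(0,\hat{\mathbf x}+i\hat{\mathbf y})$. The polarization vectors, multiplied by $\sqrt2$, are

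$$E_c=e,\qquad E_a=e+\kappa n/\xi,\qquad E_b=e-\kappa n/\bar\xi .\tag{6}$$

They lie in one totally null plane, so all seagulls vanish. The three-gluon vertex gives the current $J_{ij}=2[(k_i\cdot E_j)E_i-(k_j\cdot E_i)E_j]/s_{ij}$, that is,

$$J_{ab}=-2e/\kappa,\qquad J_{bc}=2\kappa E_b/r' .$$

Its field strength $(k_i+k_j)\wedge J_{ij}+E_i\wedge E_j$ equals $-\bar n\wedge e/\kappa$ in the first case and $k_b\wedge J_{bc}$ in the second.

These two bivectors, as well as $k_a\wedge E_a$ and $k_b\wedge E_b$, span null planes that meet the plane $n\wedge e$ in a line. They therefore have the opposite duality and are removed by $\Lambda_+$. The only spin coupling left is ${\not k}_c{\not E}_c=-d_c\Lambda_+\boldsymbol\sigma\cdot\mathbf e$. Thus

$$\mathcal A=S\,(1-2\boldsymbol\sigma\cdot\mathbf q)-d_cB\,(\boldsymbol\sigma\cdot\mathbf e-2\,\mathbf e\cdot\mathbf q).\tag{7}$$

Here $S$ is the amplitude for scalar quarks, and $B$ is the same amplitude with the vertex of $c$ replaced by 1. We compute the color ordering in which the gluons appear in alphabetical order, starting from the quark.

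*The amplitude $S$* is needed at $\mathbf q=0$. There the vertex of $c$ vanishes at either end of the line.

- If $c$ is the photon, only the ordering $(a,c,b)$ contributes. It gives $8\kappa\tau/(d_ad_b)$.
- If $c$ is a gluon, the ordering $(b,c,a)$ gives $-8\kappa\tau/(d_ad_b)$. The two graphs with $J_{bc}$ give $8\kappa\tau/(t\,d_a)$.

Both cases reduce to

$$S=S_0\,\tau^2,\qquad S_0=8R/(tD).\tag{8}$$

*The amplitude $B$* is needed to first order in $\mathbf q$. Since $k_c\cdot E_{a,b}=0$, an ordering $(i,j,k)$ with $a$ before $b$ contributes $-(p\cdot E_a)(\bar p\cdot E_b)/[(p\cdot k_i)(\bar p\cdot k_k)]$. Expansion gives

$$B_{ijk}=\frac{4\tau d_j}{D}\Big[1-2\,\mathbf q\cdot\big(\pm\mathbf e/\kappa-\mathbf n_i+\mathbf n_k\big)\Big],\tag{9}$$

with the lower sign when $b$ precedes $a$. If $c$ is the photon, the graphs with $J_{ab}$ add $16\,\mathbf q\cdot\mathbf e/R$.

Reversing the two gluons changes the sign of $S$ and of $\partial B/\partial\mathbf q$, and leaves $B(0)$ unchanged. The $^1S_0$ and $^3P_J$ states therefore come with the color commutator. The singlet and octet $^3S_1$ states share the anticommutator. Summing the three orderings, we obtain

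$$\mathbf V=-\frac{8\tau d_c}{D}\,\mathbf e,\qquad C_{ij}=S_0\left[\tau^2\delta_{ij}+e_i\,\big(d_c^2\,\mathbf e+X\hat{\mathbf x}+Z\hat{\mathbf z}\big)_j\right].\tag{10}$$

With $\mathbf m_i=\mathbf n_i-\hat{\mathbf z}$, the real vector $X\hat{\mathbf x}+Z\hat{\mathbf z}$ comes out as

- $\frac{t^2}{2\kappa}[(1+r')\mathbf m_a-(1+r)\mathbf m_b]$ if $c$ is the photon,
- $\frac{t\tau}{2\kappa}[(\tau-r)\mathbf m_a+(1+r)\mathbf m_b]$ if $c$ is a gluon.

In components,

$$
\begin{aligned}
c=1:&\quad X=\frac{2t^2(1-su)}{d_2d_3}, & RZ&=\frac{t^2(r-r')(su-t)}{d_2d_3},\\
c=2,3:&\quad X=-\frac{2t\tau r(1+\tau)}{d_1d_b}, & RZ&=-t\tau\left[\frac{r(\tau-r)}{d_1}+\frac{t(1+r)}{d_b}\right].
\end{aligned}\tag{11}
$$

For three equal helicities, use the frame $c=1$ with $E_a=e+\xi\bar n/\kappa$ and $E_b=e-\bar\xi\bar n/\kappa$. The same argument shows that $\Lambda_-$ removes every spin coupling. The ordering $(a,c,b)$ then gives $|S|=|S_0|$, $C=S_0\mathbf 1$ and $\mathbf V=0$.

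Like beam helicities receive this last configuration and $c=3$. Unlike helicities receive $c=1$ and $c=2$. The $P$-wave density matrix of configuration $c$, divided by $S_0^2$, is

$$
\begin{gathered}
N_{xx}=2\tau^2(2d_c^2+X),\qquad N_{xz}=\tau^2Z,\qquad N_{zz}=2\tau^2d_c^2-d_c^4-(d_c^2+X)^2-Z^2,\\
\mathrm{tr}\rho=3\tau^4+4d_c^4+(2\tau^2+4d_c^2)X+2(X^2+Z^2).
\end{gathered}\tag{12}
$$

In the same normalization the $^1S_0$ rate is $\tau^4$. For class $V$ we have $\rho\propto\tau^2(d_c^2\mathbf 1-\mathbf K_c\mathbf K_c^T)$.

**Quark subprocesses.** Use the frame $c=1$, $a=2$, $b=3$, so that $\xi=s/d_1$ and $\bar\xi=u/d_1$. In classes $S$ and $P$ the pair absorbs the photon and a virtual gluon of momentum $k=P-k_1$. For like helicities the light quark current is $\sqrt T\,j$, up to a phase, with

$$j=\xi e^*-\bar\xi e+\kappa(n-\bar n/t).$$

With the projector $\Lambda_-$ the photon has no spin coupling. To first order in $\mathbf q$,

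$$\mathcal T=-2\,\mathbf e\cdot\mathbf j-\frac{8\,\mathbf q\cdot\mathbf e}{d_1}\,\boldsymbol\sigma\cdot\mathbf U,\qquad 
\mathbf U=k^0\mathbf j-j^0\mathbf k-i\,\mathbf k\times\mathbf j=t\xi\,\mathbf e^*-\bar\xi\,\mathbf e+2\kappa\hat{\mathbf z}.$$

Equation (5) gives $S=4\xi$ and $C_{ij}=-4(\xi\delta_{ij}+U_ie_j/d_1)$. After division by 16, the $^1S_0$ rate is $\xi^2$, and the $P$-wave matrix is

$$
\begin{gathered}
d_1^2N_{xx}=-4\xi\bar\xi(1+t),\qquad d_1^2N_{xz}=2\kappa\,[\xi(1+t)-2\bar\xi],\\
d_1^2N_{zz}=-2t\xi^2+(6t-2)\xi\bar\xi-2\bar\xi^2,\qquad d_1^2\,\mathrm{tr}\rho=(3-2t+3t^2)\xi^2+4\bar\xi^2+8t\xi\bar\xi .
\end{gathered}\tag{13}
$$

For unlike helicities, exchange $\xi\leftrightarrow\bar\xi$ and reverse the sign of $\kappa$.

The color factors are 3 for gluons and $4/3$ for quarks. Including them and the normalization of the polarization vectors, the gluon and quark expressions of classes $S$ and $P$ carry the relative weights

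$$\omega_g=24\,Y/D^2,\qquad \omega_q=32/(3T).\tag{14}$$

Class $Q$ is Compton scattering into a virtual vector boson. Its amplitude is the standard one for a quark line, one massless boson and a vector current [16]:

$$\frac{\langle i\,l\rangle^2}{\langle21\rangle\langle13\rangle\langle l\bar l\rangle}.$$

Here $i$ is the incoming fermion whose helicity is opposite to that of the photon. Hence $\rho\propto d_i^2\mathbf 1-\mathbf K_i\mathbf K_i^T$, with $i=3$ for like and $i=2$ for unlike beam helicities.

**Checks.** The quantities $|S|^2$, $|\mathbf V|^2$ and $|\mathrm{tr}\,C|^2$ reproduce the kinematical dependence of the $^1S_0$, $^3S_1$ and $^3P_0$ results in Eqs. (52), (53) and (55) of Ref. [5].

Summing $C$ over the three cyclic choices of the photon gives the amplitude for $gg\to\chi_Jg$, which also tests $Z$. At $s=3$, $t=u=-1$, its $J=0,1,2$ parts have squared norms in the ratio $1132:300:924$. This agrees with Eqs. (23)–(25) of Ref. [5].

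### 2.2 Electroproduction

At order $\alpha^2\alpha_s$ only $^1S_0^{(8)}$ and $^3P_J^{(8)}$ contribute. The amplitude is that of the quark subprocess, with the lepton replacing the quark and the gluon replacing the photon. So Eq. (13) applies with

$$t=-Q^2,\qquad \xi=1/y,\qquad \bar\xi=-(1-y)/y .$$

Its traces reproduce the cross sections in Eqs. (8) and (9) of Ref. [2].

For any function $w$ of the lepton direction we define

$$\langle w\rangle=\frac1\sigma\int w\,d\sigma,\qquad \langle w\rangle_{LL}=\frac1\sigma\int w\,d\Delta\sigma .$$

Here $d\sigma$ and $d\Delta\sigma$ are half the sum and half the difference of the like and unlike helicity cross sections. In particular $A_{LL}=\langle1\rangle_{LL}$.

For $\mathrm{tr}\rho=1$, Eq. (4) gives $\langle l_il_j\rangle=(2\delta_{ij}-\rho_{ij})/5$. Therefore

$$\langle P_2(\cos\theta)\rangle=\frac{N_{xx}-2N_{zz}}{10},\qquad\langle\sin^2\theta\cos2\phi\rangle=-\frac{N_{xx}}5 .$$

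We measure $\theta$ from the proton direction in the $J/\psi$ rest frame, and $\phi$ from the lepton scattering plane. The $^1S_0$ state drops out of both moments, so the $P$-wave matrix element cancels in their ratios.

From Eq. (13), $d_1^2(N_{xx}-2N_{zz})=4(t\xi^2+\bar\xi^2-4t\xi\bar\xi)$. Restoring $M$, we find at $x=(Q^2+M^2)/(y\,s_{lp})$

$$
\begin{aligned}
\frac{\langle P_2\rangle_{LL}}{\langle P_2\rangle}&=-\frac{y(2-y)(M^2+Q^2)}{[1+(1-y)^2](M^2-Q^2)-8(1-y)Q^2}\,\frac{\Delta G}{G},\\[4pt]
\frac{\langle P_2\rangle_{LL}}{\langle\sin^2\theta\cos2\phi\rangle}&=\frac{y(2-y)(M^2+Q^2)}{4(1-y)(M^2-Q^2)}\,\frac{\Delta G}{G}.
\end{aligned}\tag{15}
$$

The two denominators have no common zero for $y<1$. At least one relation is therefore usable whenever the $P$-wave matrix element is nonzero. As for all $2\to1$ subprocesses, diffractive and endpoint corrections must be suppressed by a large $Q^2$ [2,10].

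## 3 Elimination of the Matrix Elements and Results

We return to photoproduction at fixed $s_{\gamma p}$, $z$ and $p_T$. Let

$$\Sigma=\sum_q(q+\bar q),\qquad \eta=\Sigma/G,\qquad A_1=\frac{\sum_qe_q^2(\Delta q+\Delta\bar q)}{\sum_qe_q^2(q+\bar q)},$$

with sums over light flavors. Let $F_n$ be the fraction of the spin-averaged cross section due to class $n$. The matrix elements and $\alpha_s$ enter the normalized observables only through the $F_n$. These sum to one, and we allow them to have either sign.

For $n=S,P$, let $\sigma_n^{g,q}$ and $\Delta\sigma_n^{g,q}$ be the like plus unlike and the like minus unlike rates of Section 2.1, including the weights (14). Put $\sigma_n=\sigma_n^g+\eta\,\sigma_n^q$. Then

$$A_{LL}=F_V\,\hat a_V\frac{\Delta G}G+F_Q\,\hat a_QA_1+\sum_{n=S,P}F_n\,\frac{\Delta\sigma_n^g\,\Delta G+\Delta\sigma_n^q\,\Delta\Sigma}{\sigma_n\,G},\tag{16}$$

where

$$\hat a_V=\frac{s^2d_3^2-t^2d_1^2-u^2d_2^2}{s^2d_3^2+t^2d_1^2+u^2d_2^2},\qquad \hat a_Q=\frac{d_3^2-d_2^2}{d_3^2+d_2^2}.$$

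The uncertainty found in Ref. [2] is the uncertainty of the $F_n$ in Eq. (16). We now show that the $F_n$ are observables.

**Moments.** For $p_T>0$ no two of the $\mathbf K_i$ are parallel. So there is a unique expansion

$$N=\sum_{i=1}^3\lambda_i\,\mathbf K_i\mathbf K_i^T .$$

With $\boldsymbol\nu_i=\hat{\mathbf y}\times\mathbf K_i$, the coefficients are $\lambda_c=-\boldsymbol\nu_a\cdot N\cdot\boldsymbol\nu_b/(4stu)$, where $a,b,c$ are distinct. For unit trace they are measured as $\lambda_c=\langle h_c\rangle$, with

$$h_c(\mathbf l)=\frac5{4stu}\Big[(\mathbf l\cdot\boldsymbol\nu_a)(\mathbf l\cdot\boldsymbol\nu_b)-(\mathbf K_a\cdot\mathbf K_b)\,l_y^2\Big].\tag{17}$$

Let $\lambda^n$ be the coefficient vector of class $n$, summed over helicities and normalized to unit trace. Section 2.1 gives $\lambda^S=0$ and

$$\lambda^V=-\frac{(t^2,\,u^2,\,s^2)}{2(s^2d_3^2+t^2d_1^2+u^2d_2^2)},\qquad 
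\lambda^Q=-\frac{(0,1,1)}{2(d_2^2+d_3^2)},\qquad 
\lambda^P=\frac{\omega_g\lambda^{Pg}+\eta\,\omega_q\lambda^{Pq}}{\sigma_P}.\tag{18}$$

Here $\lambda^{Pg}$ and $\lambda^{Pq}$ are the unnormalized helicity sums obtained from Eqs. (12) and (13). The measured moments satisfy

$$\langle h\rangle=F_V\lambda^V+F_Q\lambda^Q+F_P\lambda^P .$$

**Invertibility.** *For $0<z<1$, $p_T\ge m_c$ and every $\eta\ge0$, the vectors $\lambda^V$, $\lambda^Q$ and $\lambda^P$ are linearly independent.*

The first two vectors are independent, and both are annihilated by

$$f=(s^2-u^2,\ t^2,\ -t^2).$$

This is the Lam-Tung relation [17]. It holds because both classes are mixtures of states polarized transversely to axes in the production plane [18].

It remains to show that $f\cdot\lambda^P\neq0$. The Appendix gives

$$f\cdot\lambda^{Pg}=(s-u)\,\Phi_g,\qquad f\cdot\lambda^{Pq}=(s-u)\,\Phi_q/d_1^3,$$

with

$$
\begin{aligned}
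\Phi_q&=2Y(1+T)+T^2-2T-1,\\
\Phi_g&=2TY^2+\frac{2T^3Y}{1+T}+\Big(3T^3-\frac{T^2}2-2T-\frac32\Big)+\frac{c_1/Y+c_2}{1+Y},\\
c_1&=T-2+(T-1)^2\big(2T^3+5T^2+5T+\tfrac52\big),\\
c_2&=-T+(T-1)^2\big(5T^2+5T+\tfrac12\big).
\end{aligned}\tag{19}
$$

Since $s-u$, $d_1$, $\omega_g$ and $\omega_q$ are positive, it suffices to prove that $\Phi_g$ and $\Phi_q$ are positive.

By Eq. (2), $T>p_T^2$ and $Y=p_T^2(1+T)^2/(T-p_T^2)^2$, which increases with $p_T$ at fixed $T$. The cut $p_T\ge\frac12$ therefore implies

$$T>\frac14,\qquad Y\ge\frac{4(1+T)^2}{(4T-1)^2}.\tag{20}$$

*Case $T\le3/2$.* On this interval

$$8T(1+T)^2-3(4T-1)^2=(2T-3)(4T^2-10T+1)\ge0 .$$

So $TY\ge3/2$ and $Y\ge1$, and hence $\Phi_q\ge T^2+1>0$.

In $\Phi_g$, the first term is at least $9/(2T)$ and the second exceeds $T^2/2$. The last term is at least $-1$, because $c_1\ge T-2$, $c_2\ge-T$ and $Y\ge1$. Thus

$$\Phi_g>\frac9{2T}+3T^3-2T-\frac52 .$$

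The right side is at least $3T^3$ for $T\le1$, and at least $T+\frac12$ for $1\le T\le\frac32$.

*Case $T\ge3/2$.* Now $(T-1)^2\ge\frac14$, so $c_1$ and $c_2$ are positive. The cubic bracket in $\Phi_g$ is also positive. Hence $\Phi_g>0$.

For $T\ge5/2$ we have $\Phi_q>T^2-2T-1>0$. For $3/2\le T\le5/2$, Eq. (20) gives $Y\ge49/81>\frac12$, so that $\Phi_q>T^2-T>0$. This completes the proof.

Some cut on $p_T$ is necessary. At $T=1$ we have $\Phi_g=2Y^2+Y-1-1/Y$, which is negative for $p_T=3m_c/4$. So the statement would be false with $m_c$ replaced by $3m_c/4$.

**The gluon polarization.** We can now solve for the fractions. Define

$$
\begin{gathered}
W_P=\frac{f\cdot h}{f\cdot\lambda^P},\qquad W_V=\frac{h_1-\lambda^P_1W_P}{\lambda^V_1},\qquad W_Q=\frac{h_2-\lambda^P_2W_P-\lambda_2^VW_V}{\lambda^Q_2},\\
W_S=1-W_P-W_V-W_Q .
\end{gathered}\tag{21}
$$

These are quadratic polynomials in $\mathbf l$ whose coefficients depend only on $s,t,u$ and $\eta$. By construction, $\langle W_n\rangle=F_n$ for all values of the matrix elements. Inserting this into Eq. (16) gives the main result:

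$$\boxed{\ \langle W_G\rangle\,\frac{\Delta G}{G}=A_{LL}-\langle W_\Sigma\rangle\frac{\Delta\Sigma}{G}-\hat a_Q\langle W_Q\rangle A_1\ }\tag{22}$$

where

$$W_G=\hat a_VW_V+\sum_{n=S,P}\frac{\Delta\sigma_n^g}{\sigma_n}W_n,\qquad W_\Sigma=\sum_{n=S,P}\frac{\Delta\sigma^q_n}{\sigma_n}W_n .$$

No matrix element appears in Eq. (22). The analyzing power $\langle W_G\rangle$ is a spin-averaged moment of the same events that give $A_{LL}$, and $\Delta G/G$ follows wherever this moment is nonzero. The other inputs are the unpolarized parton densities and the polarized quark densities.

The derivation never used the constancy of the matrix elements. Equation (22) therefore remains true if each class is multiplied by an arbitrary spin-independent function of $z$ and $p_T$. After multiplication by $\sigma$ it is linear in the cross section, so it can be integrated over any bin by weighting the events.

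**A relation without polarized quarks.** Take the polar axis along the photon, and measure $\phi$ from the production plane. Equation (17) then gives

$$h_2+h_3=-\frac{5d_1^2}{4stu}\,\sin^2\theta\cos2\phi .$$

This moment measures $N_{xx}$. In Eq. (13), $N_{xx}$ is symmetric under $\xi\leftrightarrow\bar\xi$, so it is the same for like and unlike helicities. In class $Q$, $\lambda_2+\lambda_3$ is also the same for both. All quark subprocesses therefore cancel in the spin difference, and class $S$ does not contribute. We are left with

$$\langle h_2+h_3\rangle_{LL}=\frac{\Delta G}{G}\,\big\langle b_VW_V+b_PW_P\big\rangle,\tag{23}$$

where

$$b_V=\frac{u^2-s^2}{2(s^2d_3^2+t^2d_1^2+u^2d_2^2)},\qquad b_P=\frac{\omega_g}{\sigma_P}\,\Delta(\lambda_2+\lambda_3)^{Pg}.$$

As before, $\Delta$ means like minus unlike. Equation (23) contains neither matrix elements nor polarized quark densities. The agreement of Eqs. (22) and (23) is a test of NRQCD factorization that needs no independent measurement of $\Delta G$.

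**An example.** Take $s=3$ and $t=u=-1$, that is, $z=2/3$ and $p_T=M/\sqrt3$. For $m_c=1.5$ GeV and $\sqrt{s_{\gamma p}}=10$ GeV, this means $p_T\simeq1.7$ GeV and $x=0.27$. The subprocess quantities are listed in Table I.

| Subprocess | Rate | Asymmetry | $(\lambda_1,\lambda_2,\lambda_3)$ |
|---|---|---|---|
| $\gamma g\to{}^3S_1$ | $88$ | $7/11$ | $(-1,-1,-9)$ |
| $\gamma g\to{}^1S_0$ | $84$ | $20/21$ | $0$ |
| $\gamma g\to{}^3P_J$ | $964/3$ | $62/241$ | $(38/3,-10,38/3)$ |
| $\gamma q\to{}^3S_1$ | $16$ | $0$ | $(0,-1,-1)$ |
| $\gamma q\to{}^1S_0$ | $5/2$ | $4/5$ | $0$ |
| $\gamma q\to{}^3P_J$ | $21/2$ | $4/21$ | $(3/4,-1/2,1/2)$ |

Table I. Exact values at $s=3$, $t=u=-1$. Rates and $\lambda_i$ are unnormalized helicity sums, without the factors $\omega_g=9/8$ and $\omega_q=32/3$.

For this illustration we neglect quarks and assume that no class contributes negatively. With unknown matrix elements, the analyzing power can then lie anywhere between $0.26$ and $0.95$. Equation (22) replaces this range by the average of

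$$W_G=\tfrac{20}{21}+13.55\,P_2(\cos\theta)-10.44\,\sin^2\theta\cos2\phi+6.77\,\sin2\theta\cos\phi .\tag{24}$$

The coefficients are rounded. The angles are those of Eq. (23), with $\phi=0$ on the side of $\mathbf n_2$.

We can bound the statistical cost of measuring this average. Consider $\mathcal N$ events with full acceptance, no background and equal luminosities for the two spin states. Let $\epsilon=\pm1$ label the spin state, let $\mathcal P$ be the product of polarizations and dilution, and put $\delta=\Delta G/G$. The estimator $\sum\epsilon/(\mathcal P\sum W_G)$ has the asymptotic variance

$$\frac{\mathrm{Var}(\epsilon/\mathcal P-\delta\,W_G)}{\mathcal N\langle W_G\rangle^2}.$$

The isotropic mean square of $w=W_G-\frac{20}{21}$ is below $78.1$. The density (4) never exceeds $3/2$ times the isotropic one, so $\langle w^2\rangle<118$. Also $|d\Delta\sigma|\le|\delta|\,d\sigma$, which gives $|\langle w\rangle_{LL}|\le|\delta|\langle w^2\rangle^{1/2}$. Hence

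$$\mathrm{Var}(\epsilon/\mathcal P-\delta\,W_G)\le\frac1{\mathcal P^2}-2\delta\langle w\rangle_{LL}+\delta^2\langle w^2\rangle\le\frac{1+140\,\mathcal P^2\delta^2}{\mathcal P^2}.\tag{25}$$

With a known analyzing power, the usual counting error would be $1/(\mathcal P\sqrt{\mathcal N}\langle W_G\rangle)$. For $|\mathcal P\delta|\le0.05$, the error in this example exceeds that value by less than 17%.

**Higher orders.** The weights (21) are leading order quantities, and NLO corrections to the $J/\psi$ polarization are known to be sizable [8,9]. The elimination itself extends to higher orders.

In a fixed factorization scheme, the direct photon contributions to $\sigma$ and $\sigma\langle h_i\rangle$ are linear in the four matrix elements. We have shown that this $4\times4$ system is invertible at leading order when the parton densities are positive. It is therefore invertible as a formal series in $\alpha_s$, to every order at which factorization holds.

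An NLO extraction would need the coefficients of Ref. [9] together with the NLO polarized cross section. We have not calculated the latter.

## 4 Conclusions

We have derived the $J/\psi$ density matrix for polarized beams in all leading order direct photoproduction subprocesses. For $p_T\ge m_c$ and any $z$, the spin-averaged decay distribution determines the fraction of each production class. Equation (22) then gives the gluon polarization without long distance matrix elements, and Eq. (23) does so without the polarized quark densities as well. Equation (15) is the corresponding result for electroproduction.

The octet uncertainty identified in Ref. [2] thus arises from integrating over the decay angles. Within the approximation of that paper it can be removed completely. In our example it is replaced by a modest increase of the statistical error.

Other uncertainties remain. We have not included NLO corrections, resolved photons, feed-down, or higher orders in the velocity expansion. The last of these include endpoint effects near $z=1$ and violations of spin symmetry, which were recently argued to be important in hadroproduction [19]. They will have to be assessed in an analysis of data.

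## Appendix: The Functions $\Phi_g$ and $\Phi_q$

In the frame of configuration $c$, comparison of components in $N=\sum\lambda_i\mathbf K_i\mathbf K_i^T$ gives

$$\lambda_a=-\frac{N_{xz}}{2R}-\frac{\tau r-r'}{4R^2}N_{xx},\qquad \lambda_b=\frac{N_{xz}}{2R}-\frac{\tau r'-r}{4R^2}N_{xx},$$

$$d_c^2\lambda_c=N_{xx}+N_{zz}-d_a^2\lambda_a-d_b^2\lambda_b .$$

Write $d=d_1$ and $L=1+Y$, so that $s+u=d$, $su=tY$ and $d_2d_3=tL$. Then

$$\frac{f\cdot\lambda}{s-u}=d\,\lambda_1+t^2\,\frac{\lambda_2-\lambda_3}{s-u}.\tag{A1}$$

**Quarks.** Equation (13), summed over the two helicity states, gives

$$\lambda_1=\frac{2Y-1-t}{d^3},\qquad\lambda_2=-\frac{2\bar\xi+t}{td^2},\qquad\lambda_3=-\frac{2\xi+t}{td^2}.$$

Substitution in (A1) yields $\Phi_q/d^3$.

**Gluons.** The configuration with three equal helicities has $N=0$. For the others, put $H=d_c^2+X/2$. Equation (12) gives

$$\lambda_a=-\frac\tau{rr'}\Big[\frac{RZ}2+(\tau r-r')H\Big],\qquad\lambda_b=\frac\tau{rr'}\Big[\frac{RZ}2-(\tau r'-r)H\Big],$$

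$$\lambda_c=\frac{\tau^2H}{rr'}-\tau(1+\tau)^2+2\tau^2-2d_c^2-2X-\frac{X^2+Z^2}{d_c^2}+\Xi,$$

where

$$\Xi=\frac{\tau(1+\tau)}{2d_c^2}\Big[\frac{r-r'}{rr'}RZ-(1+\tau)X\Big].$$

For $c=1$, Eq. (11) becomes

$$X=\frac{2t(1+t)}L-2t^2,\qquad RZ=t^2(s-u)\Big(1-\frac2L\Big),\qquad X^2+Z^2=\frac{t^2d^2}Y-4t^3d+\frac{8t^3d}L .$$

Using $(s-u)^2=d^2-4tY$, we obtain

$$
\begin{aligned}
\lambda_1&=\frac{t(2-5t+t^2)}{2Y}-2+3t+2t^2+\frac{2t^3}d-\frac1L\Big[t(1+t)(4+t)+\frac{8t^3}d\Big],\\
\frac{\lambda_2-\lambda_3}{s-u}&=-\frac{1-t-t^2}Y-\frac{t(1+t^2)}{YL}.
\end{aligned}\tag{A2}
$$

For $c=2,3$ we have $r'=t$, $\tau+r=d$ and $\tau r=tY$. Then

$$X=-2tY\Big(\frac td+\frac{d_c}L\Big),\qquad RZ=\tau t\Big(\frac{d_c(Y-1)}L-\frac{2tY}d\Big),$$

$$\frac{X^2+Z^2}{d_c^2}=\tau^2\Big(\frac1Y-\frac{4t(Y-1)}{dL}\Big),\qquad \Xi=\frac{\tau^3(1+\tau)\,[\,t-rd+(3-2t)r^2-2r^3\,]}{2t^2YL}.$$

The total $\lambda_1$ is the sum of $\lambda_a$ at $\tau=s$ and at $\tau=u$. The total $\lambda_2-\lambda_3$ is $\lambda_b-\lambda_c$ at $\tau=s$ minus the same quantity at $\tau=u$. Reducing powers of $\tau$ with $\tau^2=d\tau-tY$, we find

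$$
\begin{aligned}
\lambda_1&=-\frac{2tY(Y-t)}d+\frac{d(1-4t)}2+\frac{d^2(1+t)}{2Y}-\frac{t^2(1+t)}L,\\
\frac{\lambda_2-\lambda_3}{s-u}&=-\frac{2Y}d-4-t-\frac{1/t-2+t-t^2+t^3}Y+\frac{2/t+5t+2t^2+t^3}L .
\end{aligned}\tag{A3}
$$

Inserting the sum of (A2) and (A3) into (A1) gives

$$
\begin{aligned}
\Phi_g={}&-2tY^2-\frac{2t^3Y}d-\frac32+2t-\frac{t^2}2-3t^3\\
&+\frac{\frac12-t-\frac52t^2+3t^3+t^4-2t^5}Y+\frac{-2t-2t^2+2t^3+4t^4+2t^5}L .
\end{aligned}
$$

With $t=-T$ this is Eq. (19).

As a check, take $s=4$, $t=-2$, $u=-1$ and evaluate Eqs. (11) and (12) directly. The configurations $c=1,2,3$ contribute $-70$, $-1025/36$ and $3620/9$ to $f\cdot\lambda^{Pg}$. Their sum is $1215/4$, which equals $5\,\Phi_g$ at $T=Y=2$.
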